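\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On the formal invariance of the irregularity complex}
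\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by C.~Sabbah says that the irregularity complexes of a good
meromorphic flat bundle, restricted to a stratum of the polar divisor, are
determined by the formalization along that stratum. We show by an example of
rank two that this is false, even for the dimensions of the stalks. We give a
short proof of a corrected statement. It holds on simply connected open sets and
on compact strata, under a proportionality condition on the orders of the poles.
Every set of exponential factors violating this condition carries a
counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the results}

Throughout, $D=\bigcup_{i\in J}D_i$ is a normal crossing divisor with smooth
components in a complex manifold $X$. For $\emptyset\ne I\subset J$, the stratum
$D_I^\circ$ consists of the points which lie on $D_i$ exactly when $i\in I$, and
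we put $\ell=\#I$. A good meromorphic flat bundle $\cM$ on $(X,D)$ (see
Section~\ref{ss:good}) has two irregularity complexes, introduced by Mebkhout
\cite{Meb90,Meb04}:
\[
\Irr_D\cM=R\Gamma_D\DR\cM,\qquad \Irr^*_D\cM=\RHom_{\cD_X}(\cM,\cO_X)|_D.
\]
Here the de Rham complex starts in degree zero.

Let $\cM_I^\circ$ be the good meromorphic flat bundle near $D_I^\circ$ which has
the same formalization as $\cM$ along $D_I^\circ$ and whose local formal
decompositions converge. The main theorem of \cite{Sab17} (Theorem~1.2 there,
also in the version incorporating the erratum) asserts that
\begin{equation}\label{eq:claim}
(\Irr_D\cM)|_{D_I^\circ}\simeq(\Irr_D\cM_I^\circ)|_{D_I^\circ},\qquad
(\Irr^*_D\cM)|_{D_I^\circ}\simeq(\Irr^*_D\cM_I^\circ)|_{D_I^\circ}.
\end{equation}
This note began as an attempt to simplify its proof. \emph{We do not prove
\eqref{eq:claim} in full generality, because both assertions are false.}

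\begin{theorem}\label{th:counter}
Let $X=\{(x,y)\in\CC^2\mid |x|<1\}$, $D=\{xy=0\}$,
$\varphi=1/(x^2y)$ and $\psi=(1-x)/(x^2y)$. Let $\cM$ be the free
$\cO_X(*D)$-module with basis $e_1,e_2$ and connection
\[
\nabla e_1=d\varphi\otimes e_1,\qquad
\nabla e_2=d\psi\otimes e_2+\Bigl(\frac{dx}x+\frac{dy}y\Bigr)\otimes e_1.
\]
Then $\cM$ is good, and it is formally isomorphic along $D$ to
$\cM^\circ=\cE^\varphi\oplus\cE^\psi$, so that $\cM_I^\circ=\cM^\circ$ for every
$I$. However, for $k=1,2$, each of the following spaces has dimension $1$ for
$\cM$ and dimension $2$ for $\cM^\circ$:
\begin{enumerate}
\item the stalks at the origin of $\cH^k\Irr_D$ and of $\cH^k\Irr_D^*$;
\item the $k$-th hypercohomology of $\Irr_D$ and of $\Irr^*_D$ on the
codimension-one stratum $S=\{x=0,\ y\ne0\}$.
\end{enumerate}
\end{theorem}

Remark~\ref{rem:direct} checks the failure of \eqref{eq:claim} directly from the
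definition of $\Irr_D$, by one contour integral. Remark~\ref{rem:gap} locates the
gap in \cite{Sab17}.

We now describe what remains true. Let $\Phi$ be the set of \emph{nonzero}
exponential factors of $\cM$ at a point $x_o\in D_I^\circ$. Let
$\Phi^*\subset\Phi$ consist of those having a pole along every $D_i$, $i\in I$.
Write $m(\delta)\in\mathbb Q_{\ge0}^\ell$ for the multi-order of the pole of
$\delta$. We call a subset $\Psi\subset\Phi$ \emph{aligned} if
\[
m(\varphi-\psi)\text{ is proportional to }m(\varphi)
\quad\text{for all }\varphi\neq\psi\text{ in }\Psi .
\]
This condition is locally constant in $x_o\in D_I^\circ$, and it always holds
when $\ell=1$.

\begin{theorem}\label{th:main}
Let $U$ be a connected open subset of $D_I^\circ$. Assume that $U$ is simply
connected, or compact, or more generally that it contains a connected compact
complex submanifold $K$ such that $\pi_1(K)\to\pi_1(U)$ is onto. Let $\cM,\cM'$ be
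good meromorphic flat bundles near $U$ with isomorphic formalizations along $U$.
\begin{enumerate}
\item If $\Phi$ is aligned, then $(\Irr_D\cM)|_U\simeq(\Irr_D\cM')|_U$.
\item If $\Phi^*$ is aligned, then $(\Irr^*_D\cM)|_U\simeq(\Irr^*_D\cM')|_U$.
\end{enumerate}
\end{theorem}

For instance, \eqref{eq:claim} is true when $D$ is smooth and compact. By
Theorem~\ref{th:counter}(2), the hypothesis on $U$ cannot be dropped, although we
do not claim that it is the weakest possible. The hypothesis on the exponential
factors is optimal:

\begin{theorem}\label{th:sharp}
Let $\Phi$ be the set of nonzero exponential factors at $x_o\in D_I^\circ$ of some
good meromorphic flat bundle. Assume that $\Phi$ (resp.\ $\Phi^*$) is not aligned.
Then there is a good meromorphic flat bundle $\cM$ near $x_o$, with exponential
factors in $\Phi$, such that the stalk at $x_o$ of $\cH^1\Irr_D$ (resp.\
$\cH^\ell\Irr^*_D$) has smaller dimension for $\cM$ than for $\cM_I^\circ$.
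\end{theorem}

Theorems~\ref{th:main} and~\ref{th:sharp} thus determine exactly the sets of
exponential factors for which the local form of \eqref{eq:claim} always holds.

\subsubsection*{Relation to earlier work}
From \cite{Sab17} we keep the idea of computing on the real blow-up and of
reducing to an equivariant statement on a circle. Lemma~4.1 there is the case of
our Lemma~\ref{lem:circle} in which the group does not move the circle. The
argument is otherwise different. We integrate along one circle action for all
$\ell$ at once, and we obtain the isomorphism by counting dimensions, thanks to a
lemma of Auslander \cite{Aus82,Bon89}. We need neither the higher-dimensional
Riemann--Hilbert equivalence, nor extension theorems for Stokes filtrations, nor a
comparison between strata.

That Stokes matrices can reappear as monodromy in a parameter is familiar from the
Laplace transformation \cite{BJL81,Mal91}, and this suggested
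Theorem~\ref{th:counter}. Applications of \eqref{eq:claim} which only involve local
Euler characteristics, such as \cite[\S2]{Sab25}, are unaffected
(Corollary~\ref{cor:euler}). We have not re-examined its use in \cite{Tey16}.

\section{Good formal structure and the Stokes filtration}

This section fixes notation and states the classical results (A), (B), (C) on
which we rely.

\subsection{Good formal structure}\label{ss:good}
We write $\cE^\varphi=(\cO_X(*D),d+d\varphi)$; its horizontal sections are the
multiples of $e^{-\varphi}$. Near $x_o\in D_I^\circ$, choose coordinates
$(x_1,\dots,x_\ell,x')$ with $D=\{x_1\cdots x_\ell=0\}$. The bundle $\cM$ is
\emph{good} if, near every such point and after a ramification $x_i=t_i^d$, its
formalization along $D_I^\circ$ is isomorphic to that of
\begin{equation}\label{eq:model}
\bigoplus_{\varphi\in\Phi\cup\{0\}}\cE^\varphi\otimes\cR_\varphi ,
\end{equation}
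with the following conditions. The $\cR_\varphi$ are regular, and only $\cR_0$ may
vanish. The $\varphi$ are meromorphic functions of $(t,x')$, taken modulo
holomorphic ones. Each difference $\delta$ of two distinct elements of
$\Phi\cup\{0\}$ has the form
\[
\delta=x^{-m(\delta)}u_\delta(t,x'),\qquad
m(\delta)\in\mathbb Q_{\ge0}^\ell\smallsetminus\{0\},\quad
u_\delta\text{ holomorphic and invertible}.
\]
It is equivalent to ask for such a decomposition of the formalization at each
point, as is done in \cite{Sab17}; see \cite{Ked11} and \cite[Prop.~2.19]{Moc11b}.

We put $|m|=\sum_im_i$. Two vectors $m(\varphi),m(\psi)$ with
$\varphi,\psi\in\Phi$ are always comparable componentwise, since otherwise
$\varphi-\psi$ would contain two distinct maximal polar monomials.

\subsection{The Stokes filtration}
Let $\varpi:\widetilde X\to X$ be the oriented real blow-up of the components of
$D$. For $U$ open in $D_I^\circ$, the space $T=\varpi^{-1}(U)$ is a principal
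$(S^1)^\ell$-bundle over $U$, with local coordinates $(\theta,x')$, where
$\theta_i=\arg x_i$. The exponential factors form a finite covering of $T$, still
denoted by $\Phi$. The \emph{phase} of a difference $\delta$ is the boundary value
of $\delta/|\delta|$ on $T$:
\begin{equation}\label{eq:phase}
\sigma_\delta=\exp i\bigl(\arg u_\delta(0,x')-\langle m(\delta),\theta\rangle\bigr).
\end{equation}
For $\tau\in T$, we order $\Phi\cup\{0\}$ by the size of $e^{-\varphi}$ near $\tau$:
we set $\psi<_\tau\varphi$ if $\operatorname{Re}\sigma_{\psi-\varphi}(\tau)>0$. For
$\varphi\in\Phi$ we put
\[
Z_\varphi=\{\operatorname{Re}\sigma_\varphi\le0\},\qquad
Z_\varphi^\circ=\{\operatorname{Re}\sigma_\varphi<0\}.
\]

A \emph{Stokes filtration} of a local system $\cL$ on $T$ is a family of subsheaves
$\cL_{\le\varphi}$, indexed by the local sections of $\Phi\cup\{0\}$, such that
locally on $T$ there is a decomposition into local systems
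\begin{equation}\label{eq:split}
\cL=\bigoplus_\psi\cL_\psi\quad\text{with}\quad
\cL_{\le\varphi,\tau}=\bigoplus_{\psi\le_\tau\varphi}\cL_{\psi,\tau}.
\end{equation}
We set $\cL_{<\varphi,\tau}=\sum_{\psi<_\tau\varphi}\cL_{\le\psi,\tau}$ and
$\cL^{>0}=\cL/\cL_{\le0}$. The sum $\gr\cL$ of the quotients
$\gr_\varphi\cL=\cL_{\le\varphi}/\cL_{<\varphi}$ is again a Stokes-filtered local
system on $T$, locally isomorphic to $\cL$.

Let now $\cL$ be the local system on $T$ of sectorial horizontal sections of a good
bundle $\cM$. The Hukuhara--Turrittin theorem in several variables gives the
following (\cite{Moc11a,Moc11b}, \cite[Chap.~12]{Sab13}).
\begin{itemize}
\item[(A)] Near each point of $T$, the formal isomorphism with \eqref{eq:model}
lifts to an isomorphism whose coefficients are sectorial holomorphic functions with
an asymptotic expansion. These lifts define a Stokes filtration on $\cL$ and
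identify $\gr_\varphi\cL$ canonically with the sheaf of horizontal sections of
$\cE^\varphi\otimes\cR_\varphi$. An isomorphism between the formalizations of two
good bundles along $U$ induces an isomorphism between their graded objects $\gr\cL$
on $T$.
\item[(B)] Let $\cA^{\rm mod}$ and $\cA^{\rm rd}$ be the sheaves on $\widetilde X$ of
holomorphic functions on $X\smallsetminus D$ with moderate growth and with rapid
decay along $D$. The de Rham complexes of $\cM$ with these coefficients have
cohomology in degree zero only.
\end{itemize}
By (A), the moderate horizontal sections form the sheaf $\cL_{\le0}$. The rapidly
decaying ones form a subsheaf $\cL_{\prec0}$, whose stalk at $\tau$ is the sum of
the $\cL_{\varphi,\tau}$ with $\varphi\in\Phi^*$ and $\varphi<_\tau0$.

\subsection{Dimension one}
When $X$ is a disc and $D$ is its centre, $T$ is a circle. The theory of Deligne and
Malgrange gives the following, ramified exponential factors being allowed
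(\cite[Chap.~IV]{Mal91}, \cite[Chaps.~2, 3 and 5]{Sab13}).
\begin{itemize}
\item[(C)] Stokes-filtered local systems on $S^1$ form an abelian category. The
functors sending an object to its underlying local system, to $\gr\cL$, to
$\cL_{<0}$ and to $\cL^{>0}$ are exact. Moreover $H^0(S^1,\cL_{<0})=0$ and
$H^1(S^1,\cL^{>0})=0$.
\end{itemize}
The first vanishing says that a horizontal section on a punctured disc with rapid
decay at the centre is zero. The second is its Poincar\'e dual.

\section{The irregularity complex}

Let $\cM^\vee$ be the dual meromorphic flat bundle. It has exponential factors
$-\Phi$ and local system $\cL^\vee$. We use the standard formulas
\begin{equation}\label{eq:irr}
(\Irr_D\cM)|_U\simeq R\varpi_*\cL^{>0}[-1],\qquad
(\Irr^*_D\cM)|_U\simeq R\varpi_*(\cL^\vee)_{\prec0}.
\end{equation}
Let us recall why they hold (compare \cite[\S3]{Sab17}). One has
$R\varpi_*\cA^{\rm mod}=\cO_X(*D)$ and
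$R\varpi_*\cA^{\rm rd}=[\cO_X\to\cO_{\widehat D}]$, where $\cO_{\widehat D}$ is the
completion along $D$ \cite[\S II.1.1]{Sab00}. Let $j$ be the inclusion of
$X\smallsetminus D$ in $X$. By (B) and the projection formula, $R\varpi_*$ turns
$\cL_{\le0}\to\cL$ into the restriction to $U$ of $\DR\cM\to Rj_*j^{-1}\DR\cM$, whose
cone is $\Irr_D\cM[1]$. For the second formula,
$\RHom_{\cD_X}(\cM,\cO_{\widehat D})$ vanishes because $\cM=\cM(*D)$
\cite[\S3.4]{Meb04}. So we may replace $\cO_X$ with $R\varpi_*\cA^{\rm rd}$ in the
definition of $\Irr_D^*$, and then apply (B) to $\cM^\vee$.

The next lemma allows us to treat the two complexes together.

\begin{lemma}\label{lem:merge}
The local system $\cL$ has a Stokes filtration $\cL'_\bullet$, indexed by
$\Phi^*\cup\{0\}$, such that $\cL'_{<0}=\cL_{\prec0}$ and
$(\gr\cL')_{<0}=(\gr\cL)_{\prec0}$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Phi^*$ and $\psi\in\Phi\smallsetminus\Phi^*$. Their pole orders are
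comparable, so $m(\psi)\le m(\varphi)$ and $m(\psi)\neq m(\varphi)$. Hence
$\sigma_{\varphi-\psi}=\sigma_\varphi$, that is, $\varphi$ compares with $\psi$ as it
does with $0$. Put $\cL'_{\le\varphi}=\cL_{\le\varphi}$ for $\varphi\in\Phi^*$, and let
$\cL'_{\le0}$ be the sum of the $\cL_{\le\psi}$ over all other indices $\psi$,
including $0$. Grouping the corresponding summands of \eqref{eq:split} into one
summand of index $0$ gives a local decomposition for $\cL'_\bullet$. Both equalities
can be read from it.
\end{proof}

From now on, for a Stokes-filtered local system $\cL$, the pair $(\cF(\cL),\nu)$
stands either for $(\cL^{>0},0)$ or for $(\cL_{<0},1)$. The diagonal subgroup
$S^1\subset(S^1)^\ell$ acts freely on $T$, so $\varpi$ factors as
\[
T\xrightarrow{\ p\ }B:=T/S^1\xrightarrow{\ q\ }U.
\]
The fibres of $q$ are tori of dimension $\ell-1$.

\begin{proposition}\label{prop:V}
Let $\cL$ be a Stokes-filtered local system on $T$. Its restriction to any fibre $C$
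of $p$ is a Stokes-filtered local system in the sense of dimension one. Moreover
$Rp_*\cF(\cL)\simeq\cV(\cL)[-\nu]$, where $\cV(\cL)$ is a local system on $B$ with
stalks $H^\nu(C,\cF(\cL))$.
\end{proposition}

\begin{proof}
The fibre $C$ through $(\theta,x')$ is the circle of directions at $0$ of the disc
$z\mapsto(ze^{i\theta_1},\dots,ze^{i\theta_\ell},x')$. On this disc, each difference
$\delta$ has a pole of order $|m(\delta)|>0$ and phase $\sigma_\delta|_C$. This proves
the first assertion. By (C) and proper base change, $Rp_*\cF(\cL)$ is concentrated in
degree $\nu$ and has the stated stalks.

By \eqref{eq:split}, $\cF(\cL)$ is locally a sum of constant sheaves on closed or open
half-spaces, extended by zero. Their boundaries
$\{\operatorname{Re}\sigma_\varphi=0\}$ are smooth and transversal to the fibres of
$p$, by \eqref{eq:phase}. So no nonzero covector in the microsupport of $\cF(\cL)$
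vanishes on a fibre of $p$. As $p$ is proper, the microsupport of $Rp_*\cF(\cL)$ lies
in the zero section, which means that its cohomology is locally constant
\cite[Props.~5.3.3, 5.4.4, 5.4.5]{KS90}.
\end{proof}

We recover a known numerical form of \eqref{eq:claim} (see \cite[\S3]{KT25},
\cite[\S2]{Sab25}), which needs no alignment.

\begin{corollary}\label{cor:euler}
For any good $\cM$, the stalks of $\Irr_D\cM$ and $\Irr_D^*\cM$ at $x_o\in D_I^\circ$
have Euler characteristic $-\sum_{\varphi\in\Phi}m(\varphi)\rk\cR_\varphi$ if $\ell=1$,
and $0$ if $\ell\ge2$.
\end{corollary}

\begin{proof}
For $\ell=1$, compute the Euler characteristic in \eqref{eq:irr} from the local
description \eqref{eq:split}. For $\ell\geq2$, the stalks are, up to shift, the
cohomology of a local system on a torus of positive dimension.
\end{proof}

\section{Proof of Theorems \ref{th:counter} and \ref{th:sharp}}

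All our examples are twisted pullbacks of Euler's equation. Let $\varphi,\psi$ be
meromorphic functions such that each of $\varphi$, $\psi$, $\varphi-\psi$ is a unit
divided by a nonconstant monomial in $x_1,\dots,x_\ell$. Then $h=1/(\varphi-\psi)$ is
holomorphic. Let $\cM(\varphi,\psi)$ be the free $\cO_X(*D)$-module with basis
$e_1,e_2$ and
\[
\nabla e_1=d\varphi\otimes e_1,\qquad
\nabla e_2=d\psi\otimes e_2+\frac{dh}h\otimes e_1 .
\]
This connection is flat since $d(\varphi-\psi)\wedge dh=0$. There is an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\cE^\varphi\longrightarrow\cM(\varphi,\psi)
\longrightarrow\cE^\psi\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:euler}
The bundle $\cM(\varphi,\psi)$ is good, and \eqref{eq:ext} splits formally along
$h^{-1}(0)$. Its local system on $X\smallsetminus D$ is an extension of $\CC$ by $\CC$
whose class $\varepsilon$ is, up to sign, that of $dh/h$.
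\end{lemma}

\begin{proof}
The series $f(h)=\sum_{k\ge0}k!\,h^{k+1}$ satisfies $f=h+h^2f'$. Hence
$\widehat e_2=e_2+f(h)e_1$ satisfies
\[
\nabla\widehat e_2-d\psi\otimes\widehat e_2
=\Bigl(\frac1h+f'-\frac f{h^2}\Bigr)dh\otimes e_1=0 .
\]
This gives the formal splitting, and goodness at the points where $h=0$. At the other
points of $D$, the connection matrix of $\cE^{-\varphi}\otimes\cM(\varphi,\psi)$ is
holomorphic, so goodness holds there too. A basis of horizontal sections is
\[
s_1=e^{-\varphi}e_1,\qquad
s_2=e^{-\psi}e_2-\Bigl(\int e^{1/h}\frac{dh}h\Bigr)s_1 ,
\]
and the integral is the sum of $\log h$ and a single-valued function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Here $\cM=\cM(\varphi,\psi)$ with $h=xy$, so Lemma~\ref{lem:euler} gives the first
assertions.

On $\varpi^{-1}(0)=(S^1)^2$ we have
$\sigma_\varphi=\sigma_\psi=e^{-i(2\theta_1+\theta_2)}$. Thus $Z_\varphi$ and $Z_\psi$
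are the same annulus $Z=\{\cos(2\theta_1+\theta_2)\le0\}$. By \eqref{eq:split},
$\cL^{>0}$ is $\cL|_Z$ and $(\cL^\vee)_{\prec0}$ is $\cL^\vee|_{Z^\circ}$, both extended
by zero. By \eqref{eq:irr} and Poincar\'e duality,
\begin{align*}
(\cH^k\Irr_D\cM)_0&\simeq H^{k-1}(Z,\cL),\\
(\cH^k\Irr^*_D\cM)_0&\simeq H^k_c(Z^\circ,\cL^\vee)\simeq H^{2-k}(Z,\cL)^\vee .
\end{align*}
The annulus retracts onto the loop $\theta\mapsto(\theta,\pi-2\theta)$, along which
$\arg h$ varies by $-2\pi$. By Lemma~\ref{lem:euler}, the monodromy of $\cL$ along this
loop is a unipotent Jordan block of size two. So $H^0(Z,\cL)$ and $H^1(Z,\cL)$ have
dimension one. The same formulas apply to $\cM^\circ$, whose local system is constant
of rank two, and give dimension two. This proves (1).

On $\varpi^{-1}(S)=(S^1)^2\times(0,\infty)$ the phases are given by the same formula.
All the sheaves just considered are therefore replaced with their pullbacks from
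$(S^1)^2$, which have the same cohomology. This proves (2).
\end{proof}

\begin{remark}[A direct verification]\label{rem:direct}
One can see that \eqref{eq:claim} fails in this example without any asymptotic
analysis. Since $j$ is a Stein map, $\cH^1\Irr_D\cM$ is the sheaf of horizontal
sections of $(j_*\cO_{X\smallsetminus D}/\cO_X(*D))\otimes\cM$. If its stalk at $0$ had
the same dimension as for $\cE^\varphi\oplus\cE^\psi$, the horizontal class
$e^{-\psi}e_2$ would lift through \eqref{eq:ext}. There would then be a function $v$,
holomorphic near $0$ outside $D$, such that $\omega=dv+v\,d\varphi+e^{-\psi}dh/h$ is
meromorphic. Integrate the identity
\[
e^\varphi\omega=d(ve^\varphi)+e^{1/h}\,dh/h
\]
over the loop $(x,y)=(re^{i\theta},-re^{-2i\theta})$. The right-hand side gives
$-2\pi i$. On this loop $\varphi=-1/r^3$, so the left-hand side tends to $0$ with $r$.
This is a contradiction.
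\end{remark}

\begin{remark}\label{rem:gap}
In \cite[\S2.7]{Sab17}, a good bundle along $D_I^\circ$ is identified with a bundle on
a transversal slice on which $\pi_1(D_I^\circ)$ acts by automorphisms. But transport
along a loop moves the Stokes directions, and need not give an automorphism of the
Stokes-filtered local system of the slice. In our example, when $y$ turns once in $S$,
the Stokes directions of the pair $(\varphi,0)$ rotate by $-\pi$ and those of
$(\varphi,\psi)$ by $-2\pi$. The proof of \eqref{eq:claim} for $\ell=1$ rests on this
identification, and the case $\ell\ge2$ is deduced from the case $\ell=1$ over a base
which is not simply connected.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Choose $\varphi\ne\psi$ in $\Phi$ (resp.\ $\Phi^*$) with $m(\varphi-\psi)$ not
proportional to $m(\varphi)$. Assume first that $\Phi$ is unramified, and take
$\cM=\cM(\varphi,\psi)$, so that $\cM_I^\circ=\cE^\varphi\oplus\cE^\psi$. We work on the
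torus $T_o=\varpi^{-1}(x_o)$. Some $v\in\mathbb Z^\ell$ is orthogonal to $m(\varphi)$
but not to $m(\varphi-\psi)$. A loop of direction $v$ starting in $Z_\varphi^\circ$
stays there, and $\arg h$ winds along it. Hence $\varepsilon|_{Z_\varphi^\circ}\neq0$.

By (B), the sequence \eqref{eq:ext} gives an exact sequence
\[
0\longrightarrow\CC_{Z_\varphi}\longrightarrow\cL^{>0}
\longrightarrow\CC_{Z_\psi}\longrightarrow0,
\]
which is a quotient of $0\to\CC\to\cL\to\CC\to0$. Its connecting map therefore sends
$1\in H^0(Z_\psi,\CC)$ to $\varepsilon|_{Z_\varphi}\ne0$. So $H^0(T_o,\cL^{>0})$ has
smaller dimension than in the split case, and we conclude by \eqref{eq:irr}.

If $\varphi,\psi\in\Phi^*$, we also have an exact sequence
\[
0\longrightarrow\CC_{Z^\circ_\psi}\longrightarrow(\cL^\vee)_{\prec0}
\longrightarrow\CC_{Z^\circ_\varphi}\longrightarrow0,
\]
which is contained in $0\to\CC\to\cL^\vee\to\CC\to0$. Its connecting map
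$H_c^{\ell-1}(Z_\varphi^\circ,\CC)\to H^\ell_c(Z^\circ_\psi,\CC)$, followed by the map to
$H^\ell(T_o,\CC)$, is the cup product with $\pm\varepsilon$. It is nonzero by
Poincar\'e duality on $Z^\circ_\varphi$. So $H^\ell(T_o,(\cL^\vee)_{\prec0})$ has smaller
dimension than in the split case.

In general, make this construction on a ramification $\rho$ where $\Phi$ is defined,
and take $\cM=\rho_*\cM(\varphi,\psi)$. Then $\rho^*\cM$ is the sum of the Galois
conjugates of $\cM(\varphi,\psi)$. Since $\Phi$ is Galois-stable, $\cM$ is good with
exponential factors in $\Phi$, and $\cM_I^\circ=\rho_*(\cE^\varphi\oplus\cE^\psi)$. The
sheaves above are replaced with their direct images by a finite covering of tori,
which does not change their cohomology.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsubsection*{On a circle}
Let $\cL$ be a Stokes-filtered local system on a circle $C$, and put
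$F(\cL)=H^\nu(C,\cF(\cL))$. By (C), $F$ is an exact functor. A \emph{symmetry} of $\cL$
consists of a rotation of $C$ and, above this rotation,
\begin{itemize}
\item an automorphism $\alpha$ of the covering of indices which preserves the order
and $0$;
\item an automorphism of the local system which maps each $\cL_{\le\varphi}$ onto
$\cL_{\le\alpha(\varphi)}$.
\end{itemize}
A symmetry of $\cL$ induces one of $\gr\cL$, so it acts on $F(\cL)$ and on $F(\gr\cL)$.

\begin{lemma}\label{lem:circle}
Let a group $G$ act on $\cL$ by symmetries, with finite image in the group of rotations.
Then $F(\cL)$ and $F(\gr\cL)$ are isomorphic representations of $G$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:inv}
\dim F(\cL)^G=\dim F(\gr\cL)^G .
\end{equation}
Let $G_0$ be the subgroup acting trivially on $C$, and let $\mu=G/G_0$. At a general
point of $C$ the indices are totally ordered, so $G_0$ fixes them there, hence
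everywhere. Thus $G_0$ acts by automorphisms in the abelian category of (C).

Choose $g_1,\dots,g_r\in G_0$ such that the $g_k-1$ span the same subspace of the
finite-dimensional space $\End(\cL)$ as all the $g-1$, $g\in G_0$. Let $\cN$ be the
kernel of $(g_k-1)_k:\cL\to\cL^r$. By exactness,
\[
\cF(\cN)=\cF(\cL)^{G_0},\qquad F(\cN)=F(\cL)^{G_0},\qquad\gr\cN=(\gr\cL)^{G_0}.
\]
The finite group $\mu$ acts freely on $C$, so the $\mu$-equivariant sheaf $\cF(\cN)$
descends to $C/\mu$. The cohomology of the descended sheaf is the $\mu$-invariant part
of that of $\cF(\cN)$, namely $F(\cL)^G$ in degree $\nu$. Taking Euler characteristics
gives
\[
\dim F(\cL)^G=(-1)^\nu\,\chi(C,\cF(\cN))/\#\mu .
\]
The same formula holds with $\gr\cL$ and $\gr\cN$ in place of $\cL$ and $\cN$. The
constructible sheaves $\cF(\cN)$ and $\cF(\gr\cN)$ are locally isomorphic, so they have
the same Euler characteristic. This proves \eqref{eq:inv}.

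Now let $W$ be any finite-dimensional representation of $G$. Applying \eqref{eq:inv} to
$W^\vee\otimes\cL$, we get $\dim\Hom_G(W,F(\cL))=\dim\Hom_G(W,F(\gr\cL))$. We conclude by
Lemma~\ref{lem:auslander}.
\end{proof}

\subsubsection*{Along the stratum}
Let $K\subset U$ be as in Theorem~\ref{th:main}; one takes a point if $U$ is simply
connected, and $K=U$ if $U$ is compact. It suffices to prove the following.

\begin{proposition}\label{prop:final}
Let $\cL$ be a Stokes-filtered local system on $T=\varpi^{-1}(U)$, indexed by
$\Psi\cup\{0\}$ with $\Psi$ aligned. Then $\cV(\cL)\simeq\cV(\gr\cL)$.
\end{proposition}

Indeed, applying $Rq_*$ gives $R\varpi_*\cF(\cL)\simeq R\varpi_*\cF(\gr\cL)$. For
Theorem~\ref{th:main}(1), take $\cF(\cL)=\cL^{>0}$; by \eqref{eq:irr},
$(\Irr_D\cM)|_U\simeq R\varpi_*(\gr\cL)^{>0}[-1]$. For (2), take the other choice of
$\cF$ and the filtration of Lemma~\ref{lem:merge} for $\cM^\vee$; we get
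$(\Irr^*_D\cM)|_U\simeq R\varpi_*(\gr\cL^\vee)_{\prec0}$. By (A), both right-hand sides
are determined by the formalization of $\cM$ along $U$.

\begin{proof}[Proof of Proposition \ref{prop:final}]
We may assume $\Psi\ne\emptyset$, since otherwise both sides vanish. Put
$T_K=\varpi^{-1}(K)$ and $B_K=q^{-1}(K)$. The fibres of $q$ are connected, so
$\pi_1(B_K)\to\pi_1(B)$ is onto. It is therefore enough to compare the monodromies along
loops in $B_K$. We show that they are induced by symmetries.

Let $\delta,\delta'$ be nonzero differences of elements of $\Psi\cup\{0\}$. By
alignment, $m(\delta)/|m(\delta)|=m(\delta')/|m(\delta')|$. Consider the locally defined
holomorphic function of $x'$
\[
w=\frac{\log u_\delta(0,x')}{|m(\delta)|}-\frac{\log u_{\delta'}(0,x')}{|m(\delta')|}.
\]
Its real part is the boundary value of
$\log|\delta|/|m(\delta)|-\log|\delta'|/|m(\delta')|$. It is thus a well-defined
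continuous function on the finite covering of $T_K$ formed by the pairs
$(\delta,\delta')$. This covering is compact, so by the maximum principle $w$ is locally
constant along $K$. By \eqref{eq:phase}, the one-form
\[
\eta=-\,d\arg\sigma_\delta/|m(\delta)|
\]
on $T_K$ is then independent of $\delta$, hence globally defined. It is $S^1$-invariant
and restricts to the angular form on each fibre of $p$. So it is a connection on the
circle bundle $T_K\to B_K$, and all the phases are constant along its horizontal paths.

The holonomy of $\eta$ is finite. Indeed, $\sigma=\prod_{\varphi\in\Psi}\sigma_\varphi$
is single-valued on $T_K$ and constant along horizontal paths. It satisfies
$\sigma(e^{is}\tau)=e^{-iNs}\sigma(\tau)$ with $N=\sum_{\varphi\in\Psi}|m(\varphi)|>0$. So
$N$ is an integer, and the holonomy consists of $N$-th roots of unity.

Fix $b\in B_K$ and put $C=p^{-1}(b)$. For a smooth loop $\gamma$ in $B_K$ based at $b$,
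parallel transport identifies $\gamma^*T$ with $C\times[0,1]$. The order on the indices
is constant along each segment $\{\tau\}\times[0,1]$. By \eqref{eq:split}, the sheaves
$\cL_{\le\varphi}$ are then constant along these segments. Hence the Stokes-filtered local
system on $C\times[0,1]$ is a pullback from $C$. Comparing the two ends gives a symmetry
$g_\gamma$ of $\cL|_C$ above the holonomy of $\gamma$. By proper base change, the
monodromies of $\cV(\cL)$ and $\cV(\gr\cL)$ along $\gamma$ are the actions of $g_\gamma$
on $F(\cL|_C)$ and $F(\gr\cL|_C)$. Lemma~\ref{lem:circle}, applied to the group generated
by all the $g_\gamma$, gives one isomorphism intertwining all these monodromies.
\end{proof}

\appendix
\section{A lemma of Auslander}

The following statement is due to Auslander \cite{Aus82}. For completeness we include
the argument of Bongartz \cite{Bon89}.

\begin{lemma}\label{lem:auslander}
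Let $V,V'$ be finite-dimensional complex representations of a group $G$. If
$\dim\Hom_G(W,V)=\dim\Hom_G(W,V')$ for every finite-dimensional representation $W$, then
$V\simeq V'$.
\end{lemma}

\begin{proof}
We use induction on $\dim V'$. If $V'=0$, taking $W=V$ gives $V=0$. Otherwise, a basis of
$\Hom_G(V',V)$ defines a map $f:V'\to V^n$; let $Q$ be its cokernel. For $Y=V$ and
$Y=V'$ we have an exact sequence
\[
0\longrightarrow\Hom_G(Q,Y)\longrightarrow\Hom_G(V^n,Y)\longrightarrow\Hom_G(V',Y).
\]
For $Y=V$ the last map is onto by construction. The three dimensions are the same for
$Y=V'$, so it is onto in that case too. Thus the identity of $V'$ factors through $f$,
and $V'$ is a direct summand of $V^n$. By the Krull--Schmidt theorem, $V$ and $V'$ have a
common nonzero direct summand. Removing it preserves the hypothesis, and the induction
applies.
\end{proof}

\end{document}
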